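# A short proof of the Adali–Tanveer theorem on the first pole of the tritronquée solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adali and Tanveer gave an explicit approximation, with rigorous error bounds, to the tritronquée solution of Painlevé I, and located its pole nearest the origin. We reprove their theorem with smaller constants. Two elementary differential inequalities replace their four fixed-point arguments, and the main numerical verification is one printed table. A short induction on Taylor coefficients shows that the pole found is the nearest one in the complex plane.

## 1. The theorem

We use two classical facts about the equation
$$y''+6y^2=x. \tag{1}$$

* Every solution is meromorphic in $\mathbb C$ [4]. Substituting a Laurent series shows that the principal part at any pole $p$ is $-(x-p)^{-2}$.
* Exactly one solution satisfies $y=\sqrt{x/6}\,[1+o(x^{-5/8})]$ as $x\to+\infty$ (see [5]). As in [1], this defines the *tritronquée solution*, denoted by $y$ from now on.

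Here is the approximation of [1]. Put
$$x_0=-\tfrac{770766}{323285},\quad r=\tfrac7{10},\quad L=\tfrac{11}2,\quad h=\tfrac12(L-x_0-r),$$
and define $\zeta$ and $\tau$ by $\zeta=x-x_0=r+h(1+\tau)$. Let $P_u(\tau)=\sum_{k=0}^{22}c_k\tau^k$, where $c_0,\dots,c_{22}$ are

$$\begin{gathered}
\tfrac{335867}{539062},\ \tfrac{419712}{989125},\ -\tfrac{352463}{3539236},\ \tfrac{60789}{1703279},\ -\tfrac{132842}{11825541},\ \tfrac{43961}{54574472},\ \tfrac{39599}{12036926},\ -\tfrac{213665}{48625258},\\
\tfrac{61644}{14973337},\ -\tfrac{107283}{33444500},\ \tfrac{44761}{18892011},\ -\tfrac{28249}{13550715},\ \tfrac{20641}{14839893},\ \tfrac{13459}{92774551},\ -\tfrac{4992}{34838093},\ -\tfrac{11771}{8149937},\\
\tfrac{24115}{27631671},\ \tfrac{42106}{39550107},\ -\tfrac{21163}{32637441},\ -\tfrac{9782}{15918509},\ \tfrac{11581}{32652169},\ \tfrac{14692}{88640147},\ -\tfrac{12278}{123249611}.
\end{gathered}$$

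Let $P(\zeta)=\sum_{n=0}^{17}a_n\zeta^n$, where $a_0=-x_0/10$, $a_1=-1/6$, $a_2=19949/321055$, $a_3=0$, and
$$a_n=-\frac{6}{(n+5)(n-2)}\sum_{k=0}^{n-4}a_ka_{n-4-k}\qquad(n\ge4). \tag{2}$$
With $\phi(x)=\frac45\,24^{1/4}x^{5/4}$, let
$$N_0(x)=-\tfrac{4412401}{98304\sqrt6}\,x^{-19/2}\Big[1-\tfrac{1225}{90049\sqrt6}x^{-5/2}+\tfrac{30625}{2161176}x^{-5}\Big],$$
$$w_0(x)=24^{-1/4}x^{-5/8}\int_x^\infty\sin\big(\phi(t)-\phi(x)\big)\,t^{3/8}N_0(t)\,dt.$$
This is the integral defining $w_0$ in [1], with its two exponentials combined into a sine. Finally, set
$$y_0=\begin{cases}
\sqrt{\frac x6}\Big[1+\frac{x^{-5/2}}{8\sqrt6}-\frac{49x^{-5}}{768}+\frac{1225x^{-15/2}}{1536\sqrt6}+w_0(x)\Big], & x\ge L,\\[1mm]
-\zeta^{-2}+P_u(\tau), & x_0+r\le x<L,\\[1mm]
-\zeta^{-2}+\zeta^2P(\zeta), & |\zeta|=r,\ \zeta\ne r,
\end{cases}$$
and let $D$ be the union of these three sets.

**Theorem.** *On $D$,*
$$|y-y_0|\le1.4\cdot10^{-5},\qquad |y'-y_0'|\le7.1\cdot10^{-5}.$$
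*The disc $|x-x_0|<r$ contains exactly one singularity of $y$. It is a real double pole $x_p$, and $|x_p-x_0|\le2.4\cdot10^{-6}$. Every other singularity of $y$ in $\mathbb C$ has modulus greater than $|x_p|$.*

### Previous results

Joshi and Kitaev [5] studied $y$ on the real line and computed $x_p$ numerically. Costin, Huang and Tanveer [2] proved that $y$ has no poles in $|\arg x|\le4\pi/5$ or in $|x|<1.85$. Adali and Tanveer [1] proved the theorem with the constants $2.35\cdot10^{-5}$, $1.16\cdot10^{-4}$ and $4.1\cdot10^{-6}$. Their result is still the one used in applications [6], and I know of no other proof of it.

The proof in [1] treats four regions. In each it introduces two solutions of a linear equation, an integral operator and a Banach space, and proves a contraction estimate. It needs high-precision values of the oscillatory integral $w_0$. It bounds seven auxiliary functions by evaluating integrals over 5 or 20 subintervals. For the fact that the nearest pole is real, it refers to [5].

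### What is new

* All propagation of errors follows from the lemma in §3. No fundamental solutions, integral equations or contraction mappings are needed.
* Only a trivial bound on $w_0$ is used.
* The residual on the middle interval is bounded by adding up one column of a table, with no subdivision.
* The nearest-pole assertion is proved directly.

The route from $+\infty$ to a circle around the pole, and the residue argument of §5, are those of [1]. The use of explicit approximate solutions follows [1, 2]. Part (a) of the lemma is the classical energy argument, whose linear form appears in [1] as an auxiliary step.

The statement involves 23 specific fractions, so some arithmetic is unavoidable. Nearly all of it is in §2, and it requires no numerical integration. The sign $\approx$ means an error of less than one unit in the last printed place.

## 2. Three comparison functions

Write $R[Y]=Y''+6Y^2-x$. We replace each piece of $y_0$ by a nearby function that is easier to handle.

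### 2.1. The half-line $x\ge L$

Let $s=(384x^5)^{-1/2}$, so that $s<7.2\cdot10^{-4}$. Take six terms of the asymptotic series:
$$Y_1=\sqrt{x/6}\,\sum_{k=0}^5\alpha_ks^k,\qquad(\alpha_k)=\big(1,\ 1,\ -\tfrac{49}2,\ 2450,\ -\tfrac{4412401}8,\ 220680075\big).$$
Since $|\alpha_ks^k|<10^{-3}$ for $k\ge1$, we have $Y_1>0.9$ and
$$Y_1'=(24x)^{-1/2}\sum(1-5k)\alpha_ks^k>0.$$
Also
$$R[Y_1]=x\Big[\Big(\sum\alpha_ks^k\Big)^2-1+2\sum(25k^2-1)\alpha_ks^{k+1}\Big].$$
In the bracket, the terms through $s^5$ cancel. The coefficient of $s^6$ is $1250\alpha_5+2\alpha_2\alpha_4+\alpha_3^2\approx2.7588\cdot10^{11}$. The four remaining terms total less than $2\cdot10^7s^6$ in absolute value. Hence
$$|R[Y_1]|\le2.76\cdot10^{11}xs^6<4875\,x^{-14}. \tag{3}$$

We now compare $Y_1$ with $y_0$. From $|N_0(t)|\le19t^{-19/2}$ we get
$$I(x):=\int_x^\infty t^{3/8}|N_0|\,dt\le2.34\,x^{-65/8}.$$
So $\sqrt{x/6}\,w_0$ and its derivative are both bounded by
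$$6^{-1/2}\big(x^{1/8}+\tfrac18x^{-9/8}\big)I(x)<x^{-8}<1.2\cdot10^{-6}.$$
The terms $k=4,5$ of $Y_1$ are multiples of negative powers of $x$. Evaluation at $L$ shows that together they contribute less than $4\cdot10^{-7}$ to each of $Y_1$ and $Y_1'$. The other terms of $Y_1$ and $y_0$ agree, so
$$|Y_1-y_0|,\ |Y_1'-y_0'|<2\cdot10^{-6}. \tag{4}$$

### 2.2. The interval $[x_0+r,L]$

Here $-1\le\tau\le1$. The Chebyshev polynomials $T_k(\tau)$ satisfy $|T_k|\le1$, $|T_k'|\le k^2$, and
$$\tau^n=2^{-n}\sum_{j=0}^n\binom njT_{|n-2j|},\qquad 2T_iT_j=T_{i+j}+T_{|i-j|},\qquad T_n''=\sum_k n(n^2-k^2)T_k. \tag{5}$$
The last sum is over $0\le k<n$ with $k\equiv n\pmod 2$, and its $k=0$ term is halved. Define
$$Q(x)=\sum_{k=0}^{22}q_kT_k(\tau),\qquad Y_2=-\zeta^{-2}+Q,$$
with the exact coefficients $q_k$ in the table below.

By the first formula in (5), each $q_k$ is within $10^{-11}$ of the corresponding Chebyshev coefficient of $P_u$. Therefore
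$$|Y_2-y_0|,\ |Y_2'-y_0'|<2\cdot10^{-8}\qquad\text{on }[x_0+r,L). \tag{6}$$

Define rational numbers $f_k$ and $\rho_k$ by the polynomial identities
$$F:=Q''+6Q^2-x=\sum_{k=0}^{44}f_kT_k,\qquad \zeta^2R[Y_2]=\zeta^2F-12Q=\sum_{k=0}^{46}\rho_kT_k.$$
They are computed from (5), using $d/dx=h^{-1}d/d\tau$ and $\zeta=(r+h)T_0+hT_1$. The entries in the last two columns have error less than 1.

| $k$ | $10^{12}q_k$ | $10^{12}f_k$ | $10^{10}\rho_k$ |
|--:|--:|--:|--:|
| 0 | 572169457992 | 658966925059 | 14 |
| 1 | 446402260598 | −678227045030 | −106 |
| 2 | −50438883143 | 288858244705 | 51 |
| 3 | 5797467830 | −111055103161 | −121 |
| 4 | 1087132680 | 39445948971 | −108 |
| 5 | −1341573971 | −13000133325 | −125 |
| 6 | 762008457 | 3943722517 | −23 |
| 7 | −348300115 | −1073654924 | 63 |
| 8 | 141102482 | 244718445 | −63 |
| 9 | −52289176 | −35345715 | −142 |
| 10 | 17906479 | −5353394 | −16 |
| 11 | −5654337 | 7635923 | 19 |
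| 12 | 1620166 | −4387895 | −38 |
| 13 | −403010 | 1990611 | −33 |
| 14 | 75465 | −796085 | 10 |
| 15 | −2607 | 291245 | 15 |
| 16 | −7034 | −98650 | −2 |
| 17 | 4901 | 30762 | 0 |
| 18 | −2390 | −8484 | 19 |
| 19 | 975 | 1841 | −46 |
| 20 | −369 | −53 | −238 |
| 21 | 158 | −1946 | −363 |
| 22 | −47 | 625 | −179 |
| 23 | 0 | −248 | −26 |
| 24 | 0 | 13 | −13 |

The remaining coefficients satisfy $\sum_{k\ge25}|f_k|<4\cdot10^{-11}$ and $\sum_{k\ge25}|\rho_k|<10^{-9}$. The absolute values in the last column add up to 1833. Thus $\sum|\rho_k|<(1833+25+10)\cdot10^{-10}$, and
$$|R[Y_2]|\le\varepsilon\zeta^{-2},\qquad\varepsilon:=2\cdot10^{-7}. \tag{7}$$

Both $Q$ and $Y_2$ are increasing, because
$$hQ'\ge q_1-\sum_{k\ge2}k^2|q_k|>0.44-0.37>0.$$

### 2.3. The circle $|\zeta|=r$

Use (2) for all $n\ge4$, and put
$$Y_3=-\zeta^{-2}+\sum_{n\ge0}a_n\zeta^{n+2}.$$
We have $|a_n|\le(n+3)(8/15)^{n+4}$. This is checked directly for $n\le3$. It follows for larger $n$ by induction, since
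$$6\sum_{k=0}^{n-4}(k+3)(n-k-1)=(n+3)(n+5)(n-2)-24(n-1).$$
So the series converges for $|\zeta|<15/8$, and substitution gives $R[Y_3]=0$.

Let $t_n=(n+3)(8/15)^{n+4}r^{n+2}$. For $n\ge4$, both $t_n$ and $(n+2)t_n$ at least halve at each step. Moreover $t_4<0.0054$, $t_{18}<1.7\cdot10^{-8}$, and $\sum_{n\le3}|a_n|r^{n+2}<0.189$. Hence, on the circle,
$$|Y_3+\zeta^{-2}|<0.2,\qquad|Y_3-y_0|<4\cdot10^{-8},\qquad|Y_3'-y_0'|<10^{-6}. \tag{8}$$
These bounds also hold at $\zeta=r$ if $y_0$ is read there as $-\zeta^{-2}+\zeta^2P$.

### 2.4. Values at three points

Let $x_1\approx0.1118734$ be the point where $\tau=-\frac12$. At this point $2.49<\zeta<2.5$. Direct evaluation gives:

| function | point | value $\approx$ | derivative $\approx$ |
|---|---|---|---|
| $Y_1$ | $L$ | 0.9581044479 | 0.0867973646 |
| $Y_2$ | $L$ | 0.9581044362 | 0.0867973936 |
| $Y_2$ | $x_1$ | 0.2204136 | 0.2831174 |
| $Q$ | $x_1$ | 0.3809214 | 0.1545076 |
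| $Q$ | $x_0+r$ | 0.0732888995 | 0.1639297541 |
| $\zeta^2P$ | $x_0+r$ | 0.0732888991 | 0.1639298203 |

## 3. Two norms for the error

Let $v$ solve (1), let $Y$ be a comparison function, and put $E=v-Y$ and $R=R[Y]$. Then
$$E''+12YE=-R-6E^2. \tag{9}$$
Where $Y>0$, we measure the error by the energy
$$N=(E'^2+12YE^2)^{1/2}.$$
Near the pole, (9) resembles $E''=12\zeta^{-2}E$, which has the solutions $\zeta^4$ and $\zeta^{-3}$. We separate these two modes by setting
$$A=3E+\zeta E',\qquad B=4E-\zeta E',\qquad M=(|A|^2+|B|^2)^{1/2}.$$
Since $7E=A+B$ and $7\zeta E'=4A-3B$,
$$|E|\le\tfrac{\sqrt2}7M,\qquad|\zeta E'|\le\tfrac57M. \tag{10}$$
Put $\kappa=\frac17\zeta^2\big[12(Y+\zeta^{-2})+6E\big]$.

**Lemma.**

*(a) On a real interval where $v$ and $Y$ are real, $Y>0$ and $Y'\ge0$,*
$$N'\ge-|R|-6E^2.$$

*(b) On a real interval where $v$ and $Y$ are real, $\zeta>0$ and $0\le\kappa\le7$,*
$$(\zeta^3M)'\ge-\sqrt2\,\zeta^4|R|.$$
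*On the circle $\zeta=re^{i\theta}$, if $R=0$, then $|dM/d\theta|\le|\kappa|M$.*

The functions $N$ and $M$ are locally Lipschitz, and the inequalities are meant almost everywhere.

*Proof.* (a) By (9), $NN'=6Y'E^2-(R+6E^2)E'$, and $|E'|\le N$.

(b) Equation (9) gives
$$\zeta A'=4A-\kappa(A+B)-\zeta^2R,\qquad\zeta B'=-3B+\kappa(A+B)+\zeta^2R.$$
In the real case,
$$\zeta MM'=(4-\kappa)A^2+(\kappa-3)B^2+\zeta^2R(B-A)\ge-3M^2-\sqrt2\,\zeta^2|R|M.$$
On the circle, $d/d\theta=i\zeta\,d/d\zeta$. The terms $4A$ and $-3B$ then only rotate $A$ and $B$, so
$$\Big|M\frac{dM}{d\theta}\Big|=\big|\operatorname{Re}\big[i\kappa(A+B)(\bar A-\bar B)\big]\big|\le|\kappa|M^2.\qquad\square$$

## 4. Proof of the error bounds

We move leftwards from $+\infty$ and then around the circle. Each step assumes a provisional bound on the error and derives a strictly better one. By continuity, the bound then holds along the whole path, and the solution has no pole there.

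**Step 1: $[L,\infty)$, with $Y=Y_1$.** For $X>L$, let $v_X$ be the real solution of (1) with $E(X)=E'(X)=0$. As long as $N\le376x^{-13}$, we have $6E^2\le N^2\le x^{-14}$. Part (a) of the lemma and (3) then give
$$N(x)\le\int_x^X4876\,t^{-14}\,dt<375.1\,x^{-13}.$$
So $N\le376x^{-13}$ on all of $[L,X]$.

Choose $X\to\infty$ along a sequence for which the bounded data $(v_X(L),v_X'(L))$ converge. By continuous dependence, the solution with the limiting data satisfies the same bound on $[L,\infty)$. It equals $Y_1+O(x^{-13})$, so it is $y$. Thus $y$ is real on the real axis, and
$$|y-Y_1|,\ |y'-Y_1'|\le N\le376L^{-13}<9\cdot10^{-8}\qquad(x\ge L).$$
From now on $v=y$.

**Step 2: $[x_1,L]$, with $Y=Y_2$.** By §2.4, $12Y_2(L)<12Y_1(L)<11.5$. The triangle inequality gives the starting value
$$N(L)\le\Big(9+\sqrt{3^2+11.5\cdot1.2^2}\Big)10^{-8}<1.41\cdot10^{-7}.$$
On this interval $12Y_2>2.64$. As long as $N\le2\cdot10^{-7}$, we have $6E^2<10^{-13}$. Part (a) and (7) give
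$$N\le1.41\cdot10^{-7}+\varepsilon\Big(\frac1{2.49}-\frac1{7.89}\Big)+6\cdot10^{-13}<1.97\cdot10^{-7}.$$
Hence
$$|y-Y_2|,\ |y'-Y_2'|\le N<2\cdot10^{-7}\qquad\text{on }[x_1,L]. \tag{11}$$

**Step 3: $[x_0+r,x_1]$, with $Y=Y_2$.** Here $\zeta<2.5$. At $x_1$,
$$M^2=25E^2-2\zeta EE'+2\zeta^2E'^2\le31.25E^2+13.5E'^2\le13.5N^2,$$
so $M(x_1)<7.4\cdot10^{-7}$.

Since $Q$ is increasing, §2.4 gives $0.07<Q<0.39$. Thus $0<\kappa<7$ as long as $|E|\le10^{-3}$. Part (b) and (7) give $(\zeta^3M)'\ge-\sqrt2\,\varepsilon\zeta^2$, and so
$$M\le\Big(\frac{2.5}{0.7}\Big)^3\Big(7.4\cdot10^{-7}+\frac{\sqrt2}3\varepsilon\Big)<3.81\cdot10^{-5}.$$
By (10), $|y-Y_2|<8\cdot10^{-6}$ and $|y'-Y_2'|<4\cdot10^{-5}$.

**Step 4: the circle, with $Y=Y_3$.** By §2.4 and (8), at $\zeta=r$ we have $|Y_2-Y_3|<5\cdot10^{-8}$ and $|Y_2'-Y_3'|<1.1\cdot10^{-6}$. The starting value is therefore
$$M<3.81\cdot10^{-5}+5\,(5\cdot10^{-8})+\sqrt2\,r\,(1.1\cdot10^{-6})<4\cdot10^{-5}.$$
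As long as $|E|\le10^{-3}$, (8) gives $|\kappa|\le0.07\cdot2.406<0.1685$. Apply part (b) from $\theta=0$ to $\theta=\pm\pi$. On the whole circle,
$$M\le4\cdot10^{-5}e^{0.1685\pi}<6.8\cdot10^{-5}.$$
By (10),
$$|y-Y_3|<1.38\cdot10^{-5},\qquad|y'-Y_3'|<7\cdot10^{-5}. \tag{12}$$

Adding (4), (6) and (8) to the bounds of Steps 1–4 proves the two inequalities of the theorem.

## 5. Locating the pole

Let $p_1,\dots,p_m$ be the poles of $y$ in $|\zeta|<r$. Their principal parts are $-(x-p_j)^{-2}$. The only pole of $Y_3$ in this disc has principal part $-\zeta^{-2}$. Integrating over $|\zeta|=r$,
$$\frac1{2\pi i}\oint\zeta\,(y-Y_3)\,d\zeta=1-m,\qquad\frac1{2\pi i}\oint\zeta^2(y-Y_3)\,d\zeta=-2\sum_j(p_j-x_0).$$
By (12), the first expression has modulus less than 1, so $m=1$. Call the pole $x_p$. The second identity gives
$$|x_p-x_0|\le\tfrac12r^3\cdot1.38\cdot10^{-5}<2.4\cdot10^{-6}.$$
Non-real poles of $y$ come in conjugate pairs, so $x_p$ is real. With §4, this also shows that $y$ has no pole on $(x_p,\infty)$.

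## 6. It is the nearest pole

We use Pringsheim's theorem [3, Theorem IV.6]: a power series with nonnegative coefficients and finite radius of convergence $d>0$ is singular at the point $d$.

Put $\eta=y(x_1)$ and
$$\eta-y(x_1-t)=\sum_{n\ge1}b_nt^n,\qquad S_n=\sum_{i=1}^{n-1}b_ib_{n-i}.$$
Then $b_1=y'(x_1)$. Equation (1) gives $b_2=3\eta^2-\frac12x_1$, $b_3=\frac16-2\eta b_1$, and
$$(n+2)(n+1)b_{n+2}=6S_n-12\eta b_n\qquad(n\ge2). \tag{13}$$
By (11) and §2.4, $\eta\approx0.22041$ and
$$(b_1,\dots,b_6)\approx(0.28312,\ 0.08981,\ 0.04186,\ 0.02028,\ 0.00972,\ 0.00457).$$

**Claim.** *For all $n\ge2$, $b_n>0$ and $S_n\ge4\eta b_n$.*

For $n=2$ we have $b_1^2>0.08>4\eta b_2$. For $3\le n\le6$, use $S_n\ge2b_1b_{n-1}$, $b_1>\eta$ and $b_{n-1}>2b_n$.

Let $n\ge7$, and assume the claim for smaller indices. By (13),
$$i(i-1)b_i\ge12\eta b_{i-2}\qquad(4\le i\le n).$$
In particular $b_n>0$. The listed values also give $18b_3\ge12\eta b_1$. Hence $(n-1)\,i\,b_i\ge12\eta b_{i-2}$ for $3\le i\le n-1$. Using the symmetry $i\leftrightarrow n-i$ in the first step and (13) in the last,
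$$n(n-1)S_n=2(n-1)\sum_{i=1}^{n-1}i\,b_ib_{n-i}\ \ge\ 24\eta S_{n-2}\ \ge\ 4\eta\,n(n-1)b_n.$$
This proves the claim.

The radius of convergence $d$ of $\sum b_nt^n$ is at most $x_1-x_p$. By Pringsheim's theorem, $x_1-d$ is a pole of $y$. There is no pole on $(x_p,\infty)$, so $d=x_1-x_p$.

Thus $y$ is holomorphic in the disc $|x-x_1|<x_1-x_p$. Since $x_p<0<x_1$, this disc contains every point of $|x|\le|x_p|$ other than $x_p$. The theorem is proved. $\blacksquare$
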